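\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thm-restate}
\usepackage{enumitem}
\usepackage[breaklinks]{hyperref}
\setlist[enumerate]{itemsep=3pt,topsep=3pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newenvironment{algbox}{\begin{center}\begin{tabular}{|p{0.95\textwidth}|}\hline}{\\ \hline\end{tabular}\end{center}}

\title{A Short Proof of Constant-Time Dynamic Weight Approximation\\ for Minimum Spanning Forest}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Henzinger and Peng showed that the weight of a minimum spanning forest of a fully dynamic $n$-vertex graph with edge weights in $[1,W]$ can be $(1+\eps)$-approximated in constant worst-case update time when $W$ and $\eps$ are constant. We give short, self-contained proofs of both of their algorithmic theorems, with better update times.

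(1) The \emph{deterministic} algorithm stores the graph and one integer. This integer is a sum of truncated Prim searches, one per vertex, and the sum does not depend on how the vertices are ordered. If the endpoints of the updated edge are put first, only two terms can change. The worst-case update time is $O(W^2/\eps^2)$, compared with $O(W^2\log W/\eps^3)$ before.

(2) The \emph{randomized} algorithm estimates the same integer by running the same search from random vertices, and it works against an adaptive adversary. If the graph always has at least $m^*$ edges, $W=O((m^*)^{1/6}/\log^{2/3}n)$ and $\eps>n^{-4}$, its worst-case update time is $O(1/\eps^4)$, compared with $O(\log W/\eps^4)$ before.
\end{abstract}

\section{Introduction}

Let $G$ be a simple undirected graph on $n$ vertices with edge weights in $[1,W]$, and let $M$ be the weight of a minimum spanning forest (MSF) of $G$. In the \emph{fully dynamic} setting, $G$ undergoes a sequence of updates, each of which inserts or deletes one edge. The task studied here is to keep a \emph{$(1+\eps)$-approximation} of $M$, that is, a number $\overline M$ with $|\overline M-M|\le\eps M$. The forest itself is not required. We assume $0<\eps<1$, since otherwise $\overline M=0$ will do.

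Keeping $M$ exactly costs $\Omega(\log n)$ time per operation~\cite{PD06}. Henzinger and Peng~\cite{HP21} proved that an approximation can be kept in time independent of $n$. They gave a deterministic and a randomized algorithm, whose bounds appear in Table~\ref{tab}. We know of no later simplification or improvement of either. This paper derives both results from one local search.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{c|c|c}
\hline
 & \cite[Theorems 1.1 and 1.3]{HP21} & this paper\\
\hline
deterministic & $O(W^2\log W/\eps^3)$ & $O(W^2/\eps^2)$\\
\hline
Monte Carlo & $O\Big(\frac{\log W}{\eps}+\frac{W^3\log W\log(W/\eps)(\log(\log W/\eps)+\log n)}{\eps^4\sqrt{m^*}}\Big)$ & $O\Big(1+\frac{W^3\log(W/\eps)\log n}{\eps^4\sqrt{m^*}}\Big)$\\
\hline
\end{tabular}
\caption{Worst-case update times. Logarithms in running times are taken to be at least $1$.}
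\label{tab}
\end{table}

The first theorem contains the main theorem of~\cite{HP21}. In both theorems the initial graph need not be empty, and a query takes constant time.

\begin{restatable}{theorem}{thmdet}\label{thm:det}
A $(1+\eps)$-approximation of $M$ can be maintained deterministically under edge insertions and deletions in $O(W^2/\eps^2)$ worst-case time per update.
\end{restatable}

For the second theorem, let $m^*$ be the smallest number of edges that $G$ ever has. The algorithm is not told $m^*$. An \emph{adaptive adversary} may choose each update after seeing all earlier answers.

\begin{restatable}{theorem}{thmrand}\label{thm:rand}
Let $c\ge1$ be a constant and suppose that $m^*\ge1$. There is a fully dynamic algorithm with worst-case update time
\[
O\Big(1+\frac{W^3\log(W/\eps)\log n}{\eps^4\sqrt{m^*}}\Big)
\]
whose answer after any given update is a $(1+\eps)$-approximation of $M$ with probability at least $1-n^{-c}$, even against an adaptive adversary.
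\end{restatable}

As $c$ is arbitrary, a union bound covers all the answers in an update sequence of polynomial length. We also obtain \cite[Corollary 1.4]{HP21} without its factor $\log W$.

\begin{corollary}
If $\eps>n^{-4}$ and $W=O((m^*)^{1/6}/\log^{2/3}n)$, the update time in Theorem~\ref{thm:rand} is $O(1/\eps^4)$.
\end{corollary}
\begin{proof}
Here $W^3=O(\sqrt{m^*}/\log^2n)$, and $\log(W/\eps)=O(\log n)$ because $m^*\le n^2$.
\end{proof}

The lower bounds of~\cite{HP21} are separate results, and we do not revisit them.

\subsection{Our techniques}

The proofs in~\cite{HP21} reduce the problem to counting connected components. They maintain $\Theta(\log W/\eps)$ threshold subgraphs, run a dynamic component counter on each, and take a weighted sum of the counts. We keep two of their observations: large components may be ignored, and the error should be measured against the number of non-isolated vertices. However, our algorithms store no threshold subgraphs and no component counts.

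\paragraph{The deterministic algorithm.}
Round the weights to $k=O(W/\eps)$ values and order the vertices. From each vertex, run Prim's algorithm until it reaches an earlier vertex or has more than $k$ vertices. Record the heaviest edge taken, or $0$ if the search gets stuck first. The recorded values add up to approximately $M$, and \emph{their sum is exactly the same for every order}. So the order can be chosen afresh at each update. When the edge $uv$ changes, put $u$ and $v$ first. Every other search stops on reaching $u$ or $v$, and so it never sees that edge.

This one argument handles insertions, deletions and all weights together. It replaces the family of counters in~\cite{HP21}, the case analysis of how small components merge and split, and the separate static algorithm that initializes the counters.

\paragraph{The randomized algorithm.}
The same search, with a random start and a random size limit, gives an unbiased estimator of the same sum. As in~\cite{HP21}, we recompute periodically, an approach used earlier by Gupta and Peng~\cite{GP13}. We apply it once, to $M$, rather than once per threshold. There are then no subgraphs to synchronize, so the auxiliary parameter $T$ and the dummy self-loops of~\cite{HP21} are not needed. Neither is the component estimator of~\cite{BKM14}, which they use as a black box. The only outside results we use are the correctness of Kruskal's algorithm and the Chernoff bound.

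\subsection{Other related work}

Expressing the MSF weight through the components of threshold graphs, and discarding the large components, is due to Chazelle, Rubinfeld and Trevisan~\cite{CRT05}. Prim searches that stop at an earlier vertex or at a size limit were used by Behnezhad et al.~\cite{BDE20}, with one random order, to contract a static graph in parallel. A random size limit with tail $1/j$ appears in the work of Czumaj and Sohler~\cite{CS09}. Patlin and van den Brand~\cite{PB25} estimate the weight of a minimum spanning tree from the heaviest edge of a randomly halted Prim search, and Lemma~\ref{lem:static} is a version of their idea. What we add is the order invariance of the truncated sum and its use for updates.

For the harder problem of maintaining an exact MSF, Meierhans, Probst Gutenberg and Yeh~\cite{MPY26} recently obtained polylogarithmic worst-case update time with a randomized algorithm.

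\section{Preliminaries}

Let $N$ be the number of non-isolated vertices of $G$. Each of them meets an edge of the MSF, and edges weigh at least $1$, so $N\le 2M$. Put
\[
q=\lceil 21/\eps\rceil,\qquad k=\lceil qW\rceil=O(W/\eps).
\]
The \emph{level} of an edge of weight $w$ is $\lceil qw\rceil\in\{1,\dots,k\}$. For $0\le t\le k$, let $C_t(v)$ be the set of vertices reachable from $v$ along edges of level at most $t$. We call these sets the \emph{$t$-components}. Let $s_t$ be the number of $t$-components with at most $k$ vertices. Both algorithms work with the integer
\[
\Phi=\sum_{t=1}^k t\,(s_{t-1}-s_t).
\]

\begin{lemma}[cf.~\cite{CRT05,HP21}]\label{lem:approx}
$|\Phi-qM|\le 3M$.
\end{lemma}
\begin{proof}
Let $R$ be the MSF weight when levels are used as weights. Since $qw\le\lceil qw\rceil\le(q+1)w$, we have $|R-qM|\le M$. Let $b_t$ be the number of $t$-components with more than $k$ vertices, so that $0\le b_t\le N/k$. Kruskal's algorithm picks $(s_{t-1}+b_{t-1})-(s_t+b_t)$ edges of level $t$. Hence
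\[
R-\Phi=\sum_{t=1}^k t\,(b_{t-1}-b_t)=\sum_{t=0}^{k-1}b_t-kb_k .
\]
This is a difference of two numbers in $[0,N]$, so $|R-\Phi|\le N\le2M$.
\end{proof}

\paragraph{Storing the graph.}
We work on a RAM with constant-time arithmetic and, in Section~\ref{sec:rand}, constant-time uniform random integers. Each vertex has $k$ doubly linked adjacency lists, one per level. As is usual for constant-time deletions, an edge is located from its endpoints through a table of pointers. An update then changes the stored graph in $O(1)$ time. For $m$ edges the lists take $O(m+nk)$ space, which on sparse graphs can exceed the space used in~\cite{HP21}. The theorems, there and here, bound only the update time.

\section{A Deterministic Dynamic Algorithm}

For a vertex $v$, a vertex set $X$ with $v\notin X$, and an integer $1\le j\le k$, define
\[
\tau(v,X,j)=\text{the least $t$ such that $C_t(v)$ meets $X$ or has more than $j$ vertices},
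\]
and set $\tau(v,X,j)=0$ if there is no such $t\le k$. The following lemma is proved in Section~\ref{sec:order}.

\begin{lemma}\label{lem:order}
\begin{enumerate}[label=(\alph*)]
\item For every ordering $v_1,\dots,v_n$ of the vertices,
\begin{equation}\label{eq:order}
\Phi=\sum_{i=1}^n\tau\big(v_i,\{v_1,\dots,v_{i-1}\},k\big).
\end{equation}
\item Given a constant-time membership test for $X$, the value $\tau(v,X,j)$ can be computed in $O(jk)$ time without reading the adjacency lists of any vertex in $X$.
\end{enumerate}
\end{lemma}

\begin{algbox}
\textsc{DetWeight} $\triangleright$ \textbf{Maintaining $\Phi$ exactly}
\begin{enumerate}
\item Preprocessing: compute $\Phi$ from \eqref{eq:order}, in any order.
\item To insert or delete the edge $uv$: subtract $\tau(u,\emptyset,k)+\tau(v,\{u\},k)$ from $\Phi$, change the graph, and add the new value of the same expression to $\Phi$.
\item To answer a query: return $\Phi/q$.
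\end{enumerate}
\end{algbox}

\thmdet*
\begin{proof}
Consider an update of $uv$. Apply \eqref{eq:order} before and after it, with an ordering in which $v_1=u$ and $v_2=v$. By Lemma~\ref{lem:order}(b), each term with $i\ge3$ can be computed without reading the lists of $u$ and $v$. No other list changes, so these terms keep their values. Step~2 replaces the remaining two terms, and thus keeps $\Phi$ correct.

By Lemma~\ref{lem:approx}, the answer is within $3M/q\le\eps M$ of $M$. An update evaluates $\tau$ four times, which takes $O(k^2)=O(W^2/\eps^2)$ time. Preprocessing takes $O(m+nk^2)$ time.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:order}}\label{sec:order}

\paragraph{Part (a).}
Call $v_i$ \emph{active at level $t$} if $C_t(v_i)$ has at most $k$ vertices and $v_i$ is the first of them. Exactly $s_t$ vertices are active at level $t$. All vertices are active at level $0$, and an inactive vertex stays inactive as $t$ grows. The $i$-th term of \eqref{eq:order} is the level at which $v_i$ becomes inactive, or $0$ if it never does. So for each $t\ge1$, exactly $s_{t-1}-s_t$ terms equal $t$. \qed

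\paragraph{Part (b).}
We run Prim's algorithm one level at a time.

\begin{algbox}
\textsc{Search}$(v,X,j)$ $\triangleright$ \textbf{Computing $\tau(v,X,j)$}
\begin{enumerate}
\item Let $S$ be the list containing only $v$.
\item For $t=1,\dots,k$, pass through the vertices $x$ of $S$, including those appended during the pass. Read those lists of $x$ of level at most $t$ that have not been read yet. On reading an edge $xy$ with $y\notin S$: if $y\in X$ or $|S|=j$, return $t$; otherwise append $y$ to $S$.
\item Return $0$.
\end{enumerate}
\end{algbox}

The list $S$ always avoids $X$ and has at most $j$ vertices, and only vertices of $S$ have their lists read. During pass $t$ we have $S\subseteq C_t(v)$. If the pass is completed, then $S=C_t(v)$, so $C_t(v)$ avoids $X$ and has at most $j$ vertices. If the search returns during the pass, then $y$ shows that $C_t(v)$ meets $X$ or has more than $j$ vertices. Hence the output is $\tau(v,X,j)$.

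Mark each vertex of $S$ with its next unread level, and erase the marks at the end. Each vertex of $S$ is visited at most $k$ times, and each of its $k$ lists is opened at most once. Every edge read, except possibly the last, has both ends in the final $S$. As $G$ is simple, there are at most $j^2+1$ such reads. The total time is $O(jk+j^2)=O(jk)$. \qed

\section{A Randomized Dynamic Algorithm}\label{sec:rand}

In this section the stored graph also carries its degrees and an array of its non-isolated vertices, as in~\cite{HP21}. Each such vertex knows its position in the array, and it is removed by moving the last entry into its place. Updates still take $O(1)$ time, and so does sampling a uniform non-isolated vertex. We use the following static estimator, whose proof is in Section~\ref{sec:static}.

\begin{lemma}\label{lem:static}
Let $0<p<1$. Given a stored graph with at least one edge, one can compute in worst-case time $T=O(qk^2\log k\log(3/p))$ a number $Z$ that satisfies $|Z-M|\le5M/q$ with probability at least $1-p$.
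\end{lemma}

The dynamic algorithm runs this estimator on a copy of $G$ that lags behind. The updates are divided into phases. Let $G_a$ be the graph just after the first update of phase $a$, and let $N_a$ and $M_a$ be its values of $N$ and $M$. For $a\ge1$, phase $a$ consists of $\ell_a=1+\lfloor N_a/k\rfloor$ updates. Preprocessing counts as phase $0$, with $\ell_0=1$ and with $G_0$ the initial graph.

\begin{algbox}
\textsc{RandWeight} $\triangleright$ \textbf{Maintaining an estimate of $M$, with $p=n^{-c-2}$}
\begin{enumerate}
\item Preprocessing: store $G_0$ as the copy, and publish the estimate of Lemma~\ref{lem:static} for it.
\item At every update: adjust the degrees of $G$ and the number $N$, and put the update in a queue.
\item Spread the following job evenly over the $\ell_a$ updates of phase $a\ge1$. Apply the $\ell_{a-1}$ oldest queued updates to the copy, turning it from $G_{a-1}$ into $G_a$. Then run the estimator on the copy with fresh random bits. Publish the result at the end of the phase.
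\item To answer a query: return the value published last.
\end{enumerate}
\end{algbox}

\thmrand*
\begin{proof}
An update changes $N$ by at most $2$, so $|N_{a+1}-N_a|\le2\ell_a\le2+N_a/2$. Since $m^*\ge1$, both $N_a$ and $N_{a+1}$ are at least $2$. It follows that
\begin{equation}\label{eq:phases}
N_a/4\le N_{a+1}\le3N_a .
\end{equation}

\textbf{Correctness.} While the estimate $Z$ for $G_a$ is in use, the number of updates separating $G$ from $G_a$ is at most
\[
(\ell_a-1)+(\ell_{a+1}-1)\le(N_a+N_{a+1})/k\le4N_a/k .
\]
Inserting an edge either adds it to the MSF, exchanges it for one forest edge, or leaves the MSF alone, and a deletion reverses an insertion. So an update changes $M$ by at most $W\le k/q$, and $|M-M_a|\le4N_a/q\le8M_a/q$. If the estimator succeeded, then
\[
|Z-M|\le\frac{13M_a}{q}\le\frac{13M}{q-8}\le\eps M .
\]

Condition on everything up to the arrival of a given update. If a phase starts there, its graph $G_a$ is now fixed and its random bits are fresh. Its estimate therefore fails with probability at most $p$, whatever the adversary does later. The estimate in use at any given moment belongs to a phase that started at most $4N_a/k\le n$ updates earlier. A union bound over these starting points gives failure probability at most $(n+1)p\le n^{-c}$.

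\textbf{Running time.} The job of phase $a$ takes $O(\ell_{a-1}+T)$ steps, a bound known when the phase starts. We have $\ell_a>N_a/k$, and so $\ell_{a-1}\le5\ell_a$ by \eqref{eq:phases}. Also $N_a\ge\sqrt{m^*}$, because $G_a$ is simple. Each update thus costs
\[
O\Big(1+\frac{Tk}{N_a}\Big)=O\Big(1+\frac{qk^3\log k\log n}{\sqrt{m^*}}\Big)=O\Big(1+\frac{W^3\log(W/\eps)\log n}{\eps^4\sqrt{m^*}}\Big).\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:static}}\label{sec:static}

\paragraph{One sample.}
Choose $J\in\{1,\dots,k\}$ with $\Pr[J\ge j]=1/j$ for $1\le j\le k$. This takes $O(J)$ time: start at $J=1$ and, while $J<k$, increment $J$ with probability $J/(J+1)$ and stop otherwise. Independently choose a uniform non-isolated vertex $v$, and let $Y=\tau(v,\emptyset,J)$. By Lemma~\ref{lem:order}(b), a sample takes $O(Jk)$ time.

For a fixed vertex $x$, the probability that $|C_t(x)|\le J$ is $1/|C_t(x)|$ if $|C_t(x)|\le k$, and $0$ otherwise. Summing over all vertices $x$ gives $s_t$. For $t\ge1$, we have $\tau(x,\emptyset,J)=t$ exactly when $|C_{t-1}(x)|\le J<|C_t(x)|$. Hence
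\[
\sum_x\Pr[\tau(x,\emptyset,J)=t]=s_{t-1}-s_t .
\]
Isolated vertices have $\tau=0$, so $\E Y=\Phi/N$. By Lemma~\ref{lem:approx}, this is at least $(q-3)M/N\ge q/4$.

\paragraph{The estimator.}
Take $h=\lceil12qk\ln(3/p)\rceil$ independent samples $(J_i,Y_i)$ and return $Z=\frac{N}{qh}\sum_iY_i$. If the running total of the $J_i$ ever exceeds $2h\,\E J$, abort and return $0$. Since $\E J=\sum_{j\le k}1/j=O(\log k)$, the time is always $O(hk\log k)$, as claimed.

We use the Chernoff bound in the following form. Let a sum of independent $[0,1]$-valued variables have mean $\mu$, and let $0<\delta\le1$. Then each of the events that the sum exceeds $(1+\delta)\mu$ and that it falls below $(1-\delta)\mu$ has probability at most $e^{-\delta^2\mu/3}$.

The sum $\sum_iJ_i/k$ has mean at least $h/k\ge3\ln(3/p)$. Taking $\delta=1$, we abort with probability at most $p/3$. The sum $\sum_iY_i/k$ has mean at least $hq/(4k)\ge3q^2\ln(3/p)$. Taking $\delta=1/q$, it is within a factor $1\pm1/q$ of its mean except with probability $2p/3$. So with probability at least $1-p$ we have $|Z-\Phi/q|\le\Phi/q^2$, and Lemma~\ref{lem:approx} gives
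\[
|Z-M|\le\frac{(q+3)M}{q^2}+\frac{3M}{q}\le\frac{5M}{q}.
\]
This proves the lemma. \qed

\begin{thebibliography}{9}

\bibitem{BDE20}
S.~Behnezhad, L.~Dhulipala, H.~Esfandiari, J.~{\L}\k{a}cki, V.~Mirrokni, W.~Schudy,
Parallel graph algorithms in constant adaptive rounds: theory meets practice,
Proc. VLDB Endow. 13 (2020). arXiv:2009.11552.

\bibitem{BKM14}
P.~Berenbrink, B.~Krayenhoff, F.~Mallmann-Trenn,
Estimating the number of connected components in sublinear time,
Inf. Process. Lett. 114 (2014).

\bibitem{CRT05}
B.~Chazelle, R.~Rubinfeld, L.~Trevisan,
Approximating the minimum spanning tree weight in sublinear time,
SIAM J. Comput. 34 (2005) 1370--1379.

\bibitem{CS09}
A.~Czumaj, C.~Sohler,
Estimating the weight of metric minimum spanning trees in sublinear time,
SIAM J. Comput. 39 (2009).

\bibitem{GP13}
M.~Gupta, R.~Peng,
Fully dynamic $(1+\epsilon)$-approximate matchings,
in: Proc. FOCS, 2013.

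\bibitem{HP21}
M.~Henzinger, P.~Peng,
Constant-time dynamic weight approximation for minimum spanning forest,
Inf. Comput. 281 (2021) 104805. Theorem numbers refer to arXiv:2011.00977.

\bibitem{MPY26}
S.~Meierhans, M.~Probst Gutenberg, Y.-C.~Yeh,
Dynamic connectivity, minimum spanning tree, and 2-edge connectivity with polylogarithmic worst-case update time,
arXiv:2610.00491 (2026).

\bibitem{PB25}
G.~Patlin, J.~van den Brand,
Sublinear-time algorithm for MST-weight revisited,
in: Proc. SOSA, 2025.

\bibitem{PD06}
M.~P\u{a}tra\c{s}cu, E.~D.~Demaine,
Logarithmic lower bounds in the cell-probe model,
SIAM J. Comput. 35 (2006).

\end{thebibliography}
\end{document}
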